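# The optimal McDiarmid and Hoeffding inequalities in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Owhadi, Scovel, Sullivan, McKerns and Ortiz found the best possible bounded-differences inequality for at most three variables and conjectured the form of the extremizers in general. For equal difference bounds, we find the best possible inequality for every number of variables and every deviation. We also find the best possible Hoeffding inequality for independent $[0,1]$-valued variables, for every deviation above an absolute constant. For unequal bounds we disprove the conjecture, extend the exactly solved range, identify the sharp Gaussian limit, and give a dimension-free approximate reduction.

## 1. The problem and the results

Let $X=(X_1,\dots,X_m)$ have independent coordinates. For a measurable real function $f$, let $\operatorname{Osc}_i f$ be the supremum of the changes in $f$ when only coordinate $i$ changes. For $D\in(0,\infty)^m$ and $a>0$, put
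$$\mathcal U(D,a)=\sup P\big(f(X)-Ef(X)\ge a\big),$$
where the supremum is over all such $X$ and all $f$ with $\operatorname{Osc}_i f\le D_i$. Let $\mathcal H(D,a)$ be the same supremum for sums $\sum X_i$, with $X_i$ in an interval of length $D_i$. When every $D_i=1$, write $\mathcal U_m(a)$ and $\mathcal H_m(a)$. Both vanish for $a\ge m$.

### Previous results

Hoeffding [2] and McDiarmid [3] proved the bound $\exp(-2a^2/\sum D_i^2)$. Rio [4] improved its rate function. Bentkus [5, 6] and Pinelis [7] obtained binomial and Gaussian tail bounds with constant factors greater than one. These bounds do not determine the suprema.

Owhadi et al. [1, §§4–5] showed that $\mathcal U(D,a)$ is the maximum of $P(B\in C)$ subject to $E\,d_D(B,C)\ge a$. Here $B$ is a vector of independent bits, $C\subseteq\{0,1\}^m$, and $d_D$ is the weighted Hamming distance. They computed:

- $\mathcal U$ for $m\le3$;
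- $\mathcal U$ for general $m$ when $\sum D_i-a$ is at most the second smallest $D_i$, which for unit bounds means $a\ge m-1$;
- $\mathcal H$ for $m=2$, and in part for $m=3$.

They conjectured [1, Remark 5.10] that one of the Hamming balls $C_k=\{x:\sum x_i\ge k\}$ is always optimal.

Exact results are known for related problems. Dzindzalieta [8] treats certain fixed measures, including the uniform cube. Bollobás and Leader [9] prove an isoperimetric inequality for monotone sets when all bits have the same bias. The recent proofs of Samuels' conjecture [10] and Gaffke's conjecture [11] concern nonnegative variables with prescribed bounds on their means. Here the ranges are prescribed and the means are free. I know of no earlier determination of $\mathcal U_m$ or $\mathcal H_m$ for general $m$ outside the extreme tail.

### New results

**Theorem 1 (optimal McDiarmid inequality).**

(a) Suppose that $\operatorname{Osc}_i f\le1$ for all $i$ and that $u=P(f(X)\ge t)\in(0,1)$. For $1\le k\le m$, let $N_k$ be binomial with $m$ trials and success probability chosen so that $P(N_k\ge k)=u$. Then, for every nondecreasing $\phi:[0,\infty)\to\mathbb R$,
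$$E\,\phi\big((t-f(X))_+\big)\le\max_k E\,\phi\big((k-N_k)_+\big).$$

(b) For all $m$ and all $0<a<m$,
$$\boxed{\ \mathcal U_m(a)=\max_{k\in\mathbb Z,\ a<k\le m}P\big(\mathrm{Bin}(m,r_k)\ge k\big)\ }$$
where $r_k$ is the unique solution of $E(k-\mathrm{Bin}(m,r_k))_+=a$.

Both bounds are attained by $f=\min(\sum B_i,k)$ with i.i.d. bits. Thus the conjecture of [1] is true for equal $D_i$. Taking $f$ to be minus the Hamming distance to a set, and $\phi$ an indicator, part (a) also gives the exact vertex-isoperimetric inequality over all product probability spaces.

**Theorem 2 (optimal Hoeffding inequality).** There is an absolute constant $a_0$ such that, whenever $\min(a_0,\,2+2\sqrt m)\le a<m$,
$$\boxed{\ \mathcal H_m(a)=\max_{k\in\mathbb Z,\ a<k\le m}P\Big(\mathrm{Bin}\big(m,\tfrac{k-a}m\big)\ge k\Big).\ }$$

**Theorem 3 (unequal bounds: exact results).**

(a) The conjecture of [1] fails in dimension four, for $D=(4,1,1,1)$ and $a=31/8$.

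(b) Let $b=\sum D_i-a>0$ and $y_i=mD_i/b$. If all $y_i\ge1$ and $\sum y_ie^{1-y_i}\le1$, then
$$\mathcal U(D,a)=\mathcal H(D,a)=\frac{b^m}{m^m\prod D_i}.$$
In particular, this holds when $b\le m\min_iD_i/(2+2\log m)$.

Let $Z$ be standard normal, with density $\varphi$, distribution function $\Phi$ and tail $\bar\Phi$. Let $W_1$ be the $L^1$ Wasserstein distance between laws.

**Theorem 4 (unequal bounds: high dimension).** Put $\sigma=\frac12\|D\|_2$ and $\eta=\max D_i$.

(a) If $\operatorname{Osc}_i f\le D_i$ for all $i$, there is a nondecreasing $\sigma$-Lipschitz function $h$ with $W_1(f(X),h(Z))\le5\sqrt{\eta\sigma}$.

(b) For fixed $t>0$, we have $\mathcal U(D,t\sigma)\to\bar\Phi(x)$ as $\eta/\sigma\to0$, where $E(x-Z)_+=t$.

(c) Let $\|D\|_2=1$ and $0<\epsilon<1$. Form $\widetilde D$ by replacing the entries that are at most $\epsilon$, if there are any, by $\lceil\epsilon^{-2}\rceil$ equal entries with the same sum of squares. Then $\widetilde D$ has at most $2\epsilon^{-2}+1$ entries. For some $\lambda=O(\epsilon^{1/4})$ and all $a>0$,
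$$\mathcal U(D,a+\lambda)\le\mathcal U(\widetilde D,a)+\lambda,\qquad \mathcal U(\widetilde D,a+\lambda)\le\mathcal U(D,a)+\lambda.$$

All implied constants in this paper are absolute. I do not compute $a_0$, settle Theorem 2 for the remaining bounded deviations, or give a closed formula for all unequal $D$.

## 2. Preliminaries

For $p\in[0,1]^m$, let $S(p)$ be a sum of independent bits with means $p_i$, and write $q_i=1-p_i$. Put $\mu=\sum p_i$, $\bar p=\mu/m$, $\bar q=1-\bar p$ and $\gamma=\min(\bar p,\bar q)$. We use five classical facts.

- **(F1)** (Newton's inequalities.) The sequence $P(S(p)=j)/\binom mj$ is log-concave with no internal zeros. Hence so are $j!\,P(S(p)=j)$ and $P(S(p)=j)$.
- **(F2)** (Darroch [12].) $P(S(p)=j)$ is nonincreasing on the integers $j\ge\mu$.
- **(F3)** (Hoeffding [13].) $P(S(p)\ge k)\le P(\mathrm{Bin}(m,\bar p)\ge k)$ for integers $k\ge\mu+1$.
- **(F4)** (Hoeffding [2, Theorem 1].) For $y>0$, $P(S(p)\ge\mu+y)\le e^{-gy^2/m}$. Here $g=\log(\bar q/\bar p)/(1-2\bar p)$ if $\bar p<\frac12$, and $g=1/(2\bar p\bar q)$ otherwise. In both cases $g\ge\max(2,\log(1/\gamma))$.
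- **(F5)** (Berry–Esseen and its $L^1$ version.) A sum of independent variables with ranges of length at most one and total variance $v$ is within Kolmogorov distance $O(v^{-1/2})$, and $W_1$ distance $O(1)$, of the normal law with the same mean and variance.

Throughout, $U$ is uniform on $[0,1)$ and independent of everything else.

The first lemma adds monotonicity to the two-point reduction of [1].

**Lemma 5.** Let $\operatorname{Osc}_i f\le D_i$, and let $\alpha,\beta$ be locally bounded Borel functions on $\mathbb R$. There are independent bits $B_i$ and a nondecreasing $\tilde f$ on $\{0,1\}^m$, with $\operatorname{Osc}_i\tilde f\le D_i$, such that
$$E\alpha(\tilde f(B))=E\alpha(f(X)),\qquad E\beta(\tilde f(B))\ge E\beta(f(X)).$$
If $f$ is additive, so is $\tilde f$.

*Proof.* For each fixed $x_2,\dots,x_m$, replace $f(X_1,x_2,\dots,x_m)$ by its quantile function, evaluated at a uniform variable on $(0,1)$. This preserves the law and makes the function nondecreasing in coordinate 1, with oscillation at most $D_1$. Quantiles preserve order and commute with adding constants. So the other oscillation bounds, and any monotonicity in other coordinates, are retained. Do this for each coordinate.

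Now condition $(\alpha(f),\beta(f))$ on one coordinate. The mean of this bounded planar vector lies in the convex hull of its range, hence in a triangle spanned by three points of that range. Move the mean in the direction of increasing second component until it meets an edge. The resulting point is the mean under a two-point law for that coordinate. Repeat for each coordinate. Both steps preserve additivity. ∎

**Lemma 6.** Let $N\sim\mathrm{Bin}(m,r)$ with $0\le r<1$, and let $1\le k\le m$. If $P(S(p)\ge k)\ge P(N\ge k)$, then $P(S(p)\ge j)\ge P(N\ge j)$ for all integers $j\le k$.

*Proof.* We may assume $r>0$. By (F1), $c_i=P(S(p)=i)/P(N=i)$ is log-concave with no internal zeros. Failure at some $j<k$ would give indices $i_1<j\le i_2<k\le i_3$ with $c_{i_1}>1$, $c_{i_2}<1$ and $c_{i_3}\ge1$. This is impossible. ∎

## 3. An isoperimetric lemma and the proof of Theorem 1

The next lemma interpolates between Hamming balls, in the spirit of the fractional balls of [9]. Two features matter here. The biases are arbitrary, and one extra variable $Y$ is allowed at no cost.

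**Lemma 7.** Let $B_1,\dots,B_n$ be independent bits with means $p_i$, and let $Y$ be independent of them. Put $Q_n(s)=P(B_1+\dots+B_n+U\ge s)$. Suppose that $f=f(B_1,\dots,B_n,Y)$ is nondecreasing in the bits and that all its $n+1$ oscillations are at most one. If $P(f\ge t)>0$ and $P(f\ge t)\ge Q_n(s)$, then
$$P(f\ge t-j)\ge Q_n(s-j)\qquad(j=0,1,2,\dots).$$

*Proof.* By iteration it suffices to take $j=1$. By decreasing $s$, we may assume $P(f\ge t)=Q_n(s)$. Deterministic bits can be frozen, so assume $0<p_i<1$. We use induction on $n$. For $n=0$, the oscillation bound gives $f\ge t-1$ everywhere.

Let $n\ge1$ and write $Q=Q_{n-1}$, a decreasing bijection from $[0,n]$ to $[0,1]$. Define $\Theta$ on $[0,1]$ by
$$\Theta(Q(y))=Q(y-1),\qquad 0\le y\le n.$$
Then $\Theta(Q(y))\ge Q(y-1)$ for all real $y$. With $S=B_1+\dots+B_{n-1}$, the slope of $\Theta$ for $y\in(i,i+1)$ is $P(S=i-1)/P(S=i)$. By (F1) this increases with $i$. Since $Q$ decreases, $\Theta$ is nondecreasing and concave.

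Let $f_0\le f_1\le f_0+1$ be the sections of $f$ at $B_n=0,1$. Put $u_b=P(f_b\ge t)$ and $v_b=P(f_b\ge t-1)$. Then $u_0\le u_1\le v_0$ and $u_1>0$. By induction, $v_b\ge\Theta(u_b)$ whenever $u_b>0$. We know that
$$q_nu_0+p_nu_1=q_nQ(s)+p_nQ(s-1),\tag{1}$$
and we must show that $q_nv_0+p_nv_1\ge q_nQ(s-1)+p_nQ(s-2)$.

If $u_1\ge Q(s-1)$, then $v_0\ge Q(s-1)$ and $v_1\ge\Theta(u_1)\ge Q(s-2)$, as required.

Otherwise, (1) gives $Q(s)<u_0\le u_1<Q(s-1)$. Concavity and (1) now yield
$$q_nv_0+p_nv_1\ge q_n\Theta(u_0)+p_n\Theta(u_1)\ge q_n\Theta(Q(s))+p_n\Theta(Q(s-1)),$$
which suffices. ∎

**Proof of Theorem 1.** (a) Apply Lemma 5 with $\alpha(y)=\mathbf 1_{y\ge t}$ and $\beta(y)=\phi((t-y)_+)$. We may thus assume that $f$ is a nondecreasing function of $m$ independent bits.

Choose $s\in(0,m)$ with $Q_{m-1}(s)=u$. Set $k=\lceil s\rceil$ and
$$\Sigma=B_1+\dots+B_{m-1}+\lfloor U+k-s\rfloor.$$
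This is a sum of exactly $m$ independent bits, and $P(\Sigma\ge k-j)=Q_{m-1}(s-j)$. Lemma 7 with $Y=B_m$, followed by Lemma 6, gives
$$P(f\ge t-j)\ge P(\Sigma\ge k-j)\ge P(N_k\ge k-j)\qquad(j=0,1,\dots).$$
So the integer-valued variable $(k-N_k)_+$ stochastically dominates $(t-f)_+$. This proves (a).

(b) Take $t=Ef+a$ and $u=P(f\ge t)<1$, and assume $u>0$. By (a), some $k$ satisfies
$$a\le E(t-f)_+\le E(k-N_k)_+.$$
The map $r\mapsto E(k-\mathrm{Bin}(m,r))_+$ decreases strictly from $k$ to $0$. Hence $k>a$, and the success probability of $N_k$ is at most $r_k$. It follows that $u\le P(\mathrm{Bin}(m,r_k)\ge k)$.

Conversely, for bits of mean $r_k$, the function $\min(\sum B_i,k)$ has mean $k-a$ and attains this probability. ∎

## 4. Proof of Theorem 2

Write $h$ for the maximum in the theorem. Sums of i.i.d. bits show that $\mathcal H_m(a)\ge h$. We prove the reverse inequality.

### 4.1 Set-up

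By Lemma 5, we may assume $X_i-EX_i=w_i(B_i-p_i)$ with $0\le w_i\le1$. Such a variable is stochastically dominated by $U$, because $w_iq_i\ge y>0$ implies $p_i\le1-y$. Put $n=m-1$, $\varepsilon_i=1-w_i$, and
$$S=\sum_{i\le n}B_i,\quad W=\sum_{i\le n}w_i(B_i-p_i),\quad \widehat W=\sum_{i\le n}\varepsilon_i(B_i-p_i),\quad \ell=\sum_{i\le n}\varepsilon_ip_iq_i.$$
It suffices to prove
$$u:=P(W+U\ge a)\le h.$$
We may assume $\operatorname{Var}W>0$. Sums involving $w_i$ or $\varepsilon_i$ always run over $i\le n$.

The last variable has been discarded, and we reuse its index. Given $b\ge1$, choose $p_m\in[0,1)$ so that $k=\mu+b$ is an integer, where $\mu=\sum_{i\le m}p_i$. Let $B_m$ be an independent bit of mean $p_m$, and set
$$\Sigma=S+B_m,\qquad N\sim\mathrm{Bin}(m,\bar p),\qquad T=\mu+W=S+p_m-\widehat W.$$
All three have mean $\mu$, and $\gamma>0$. For integers $j$,
$$P(\Sigma\ge k-j)=P(S-ES+U\ge b-j).\tag{2}$$
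By (F3),
$$P(\Sigma\ge k)\le P(N\ge k)\le h\qquad\text{when }b=a.\tag{3}$$

Write $\pi_Y(x)=E(Y-x)_+$. On the integers, define $\Lambda_1=\pi_N-\pi_\Sigma$ and $\Lambda_2=\pi_\Sigma-\pi_T$.

Call a variable a *remainder* if it is obtained by deleting two terms from a sum of $m$ independent bits with total mean $\mu$. Moving two success probabilities closer together, with their sum fixed, changes the law of the sum of those two bits by $c\,(1,-2,1)$ for some $c\ge0$. It raises the variance by $2c$. If $p'$ majorizes $p''$ and both have sum $\mu$, finitely many such moves lead from $p'$ to $p''$. Therefore
$$\pi_{S(p'')}(x)-\pi_{S(p')}(x)=\tfrac12\big(\operatorname{Var}S(p'')-\operatorname{Var}S(p')\big)P(R=x-1)\quad(x\in\mathbb Z),\tag{4}$$
where $R$ is a mixture of remainders, each with variance at least $\operatorname{Var}S(p')-\frac12$.

**Lemma 8.** Put $V_1=\sum_{i\le m}(p_i-\bar p)^2$. There are $V_2\ge0$ and mixtures of remainders $R_1,R_2$ such that, for integers $x$,
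$$\Lambda_1(x)=\tfrac12V_1P(R_1=x-1),\tag{5}$$
$$\tfrac12V_2P(R_2=x-1)\le\Lambda_2(x)\le\sum\varepsilon_ip_iq_i\,P(S-B_i=x-1).\tag{6}$$
Moreover,
$$V_2\ge\ell-\tfrac14,\qquad V_1+V_2\ge\gamma^2\sum\varepsilon_i,\qquad V_1+V_2\ge\tfrac12\gamma\ell.\tag{7}$$

*Proof.* Since $V_1=\operatorname{Var}N-\operatorname{Var}\Sigma$, (5) follows from (4).

We have $\pi_\Sigma(x)=E[(S+p_m-x)\mathbf 1_{S\ge x}]$ and $\pi_T(x)\ge E[(T-x)\mathbf 1_{S\ge x}]$. Hence $\Lambda_2(x)\le E[\widehat W\mathbf 1_{S\ge x}]$, which is the upper bound in (6).

Let $J$ be an independent random subset of $\{1,\dots,n\}$ with $P(i\in J)=\varepsilon_i$. Then $T$ is the average over $J$ of $T_J=\mu+\sum_{i\le n,\,i\notin J}(B_i-p_i)$. Form $p^J$ from $p$ by replacing the entries indexed by $J\cup\{m\}$ with numbers in $[0,1]$ having the same sum, all but at most one of them in $\{0,1\}$.

The vector $p^J$ majorizes $p$, and $\pi_{T_J}=\pi_{S(p^J)}$ on the integers. Jensen's inequality and (4) give the lower bound in (6), with
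$$V_2=\operatorname{Var}\Sigma-E_J\operatorname{Var}S(p^J)\ge\ell-\tfrac14.$$
Also, $V_1+V_2=E_J\sum_i(p_i^J-\bar p)^2\ge\gamma^2E|J|$. Finally,
$$p_iq_i\le\gamma+|p_i-\bar p|\le\tfrac32\gamma+\frac{(p_i-\bar p)^2}{2\gamma},$$
so $\ell\le\frac32\gamma\sum\varepsilon_i+V_1/(2\gamma)\le2(V_1+V_2)/\gamma$. ∎

### 4.2 The range $a\ge2+2\sqrt m$

Since $a<m$, we have $m\ge8$. Suppose that $u>h$. By (2), (3) and continuity of the right side of (2), we can choose $b=a-\zeta$ with $0<\zeta\le1$ such that
$$P(\Sigma\ge k)\le u,\qquad\text{with equality if }\zeta<1.$$

*Two estimates for remainders.* Put $\kappa=1/(2\sqrt m)$. A mixture $R$ of remainders has
$$\operatorname{Var}R\le E(R-\mu+1)^2\le(m+2)/4.$$
A density bounded by $c$ has variance at least $1/(12c^2)$. Applying this to $R+U$ gives
$$\max_jP(R=j)\ge(3m+7)^{-1/2}\ge\kappa.\tag{8}$$

Since $k-1\ge\mu+2\sqrt m$, the interval $[\mu+1.85\sqrt m,\,k-1]$ contains at least $0.15\sqrt m$ integers. By (F2) and (F4), for every $j\ge k-1$,
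$$P(R=j)\le\frac{e^{-3.4225g}}{0.15\sqrt m}\le\frac{\gamma e^{-4.845}}{0.15\sqrt m}\le\frac{\gamma\kappa}9=:\rho.\tag{9}$$
Thus $\Lambda_1(x)\le V_1\rho/2$ and $\Lambda_2(x)\le\ell\rho$ for $x\ge k$.

*Bounding $V_2$.* Lemma 7, applied to $W+U$, gives $P(W+U\ge a-j)\ge P(\Sigma\ge k-j)$ for $j\ge0$. Fix an integer $x\le k$ and sum over $0\le j<k-x$. Since $P(W+U\ge y)=\pi_W(y-1)-\pi_W(y)$, we obtain
$$\pi_T(x+\zeta)-\pi_T(k+\zeta)\ge\pi_\Sigma(x)-\pi_\Sigma(k).$$
Equivalently,
$$\Lambda_2(k)-\Lambda_2(x)\ge\int_0^\zeta P(x+s<T\le k+s)\,ds.\tag{10}$$
In particular, $\Lambda_2\le\ell\rho$ on all the integers. By (6) and (8),
$$V_2\le\tfrac29\gamma\ell.\tag{11}$$
Together with (7) and $\gamma\le\frac12$, this gives $\ell\le9/32$.

Chebyshev's inequality gives $P(T\le k)\ge15/16$. Letting $x\to-\infty$ in (10), we find
$$0<\zeta\le\tfrac{16}{15}\ell\rho<1.\tag{12}$$
So $\ell>0$ and $P(\Sigma\ge k)=u$. In particular, $k\le m$.

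*Bounding $V_1$.* Let $N'\sim\mathrm{Bin}(m,(k-a)_+/m)$. Then $P(N'\ge k)\le h<P(\Sigma\ge k)$. By Lemma 6, $\pi_{N'}-\pi_\Sigma$ is nondecreasing on the integers up to $k$.

Since $k-a=\mu-\zeta$, a monotone coupling gives $\pi_{N'}\le\pi_N\le\pi_{N'}+\zeta$. Hence $\Lambda_1(x)\le\zeta+\Lambda_1(k)$ for $x\le k$. By (5), (8) and (9), $V_1\kappa\le2\zeta+V_1\rho$. Using (12) and $\rho\le\kappa/18$,
$$V_1\le\tfrac{18}{17}\cdot\tfrac{16}{15}\cdot\tfrac29\,\gamma\ell<0.26\,\gamma\ell.$$
With (11), this gives $V_1+V_2<\gamma\ell/2$, contradicting (7). So $u\le h$.

### 4.3 The range $a_0\le a\le2+2\sqrt m$

We take $a_0$ large. Then $m>a_0$ is large and $a\le3\sqrt m$. Set $b=a$ and $M=\lfloor T+U\rfloor\in\{0,\dots,m\}$. Then $u=P(M\ge k)$, $EM=\mu$, and
$$\operatorname{Var}M=\sum w_i^2p_iq_i+E\,\omega(T),\qquad \omega(y)=\{y\}(1-\{y\}),$$
where $\{y\}$ is the fractional part.

**Step 1: small variance.** Suppose $\operatorname{Var}W<m/16$. Put $z=2a/\sqrt m\le6$ and $y=a/\sqrt{\operatorname{Var}W}\ge2z$. Applying (F5) to the term of $h$ with success probability nearest $\frac12$ gives $h\ge\bar\Phi(z)-O(m^{-1/2})$.

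Chebyshev's inequality gives $u\le4/y^2$. This is at most $h$ if $y$ exceeds an absolute constant $y_0$. If $y\le y_0$, then (F5) gives $u\le\bar\Phi(y)+O(y/a)$, and so
$$h-u\ge\varphi(y_0)\,y/2-O(y/a)\ge0.$$

We may therefore assume $\operatorname{Var}W\ge m/16$. Then $\gamma\ge\bar p\bar q\ge1/16$. Put
$$V=\operatorname{Var}N-\operatorname{Var}M=2\sum_x\big(\Lambda_1(x)+\Lambda_2(x)\big).$$
By Lemma 8, $V\ge V_1+V_2$, and
$$\sum_{i\le m}(p_i-\bar p)^2+\sum\varepsilon_i=O(V).\tag{13}$$

**Step 2: small $V$.** If $V$ is below a small absolute constant $c_0$, then (13) gives $|\widehat W|\le\sum\varepsilon_i<\min(p_m,q_m)$. Hence $\lfloor T\rfloor=S$, and
$$u=P(\Sigma\ge k)-\sum\varepsilon_ip_iq_i\big(P(S-B_i=k-2)-P(S-B_i=k-1)\big).$$
This is at most $h$ by (F2) and (3). Assume from now on that $V\ge c_0$.

**Step 3: the Stein equation.** We use Stein's method for the binomial law, as in Ehm [14]. Put $t=P(N\ge k)$ and $K_j(s)=(s/\bar p)^j((1-s)/\bar q)^{m-1-j}$. For $0\le j<m$, define
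$$F(j+1)=\frac{E[(\mathbf 1_{N\ge k}-t)\mathbf 1_{N\le j}]}{\bar p(m-j)P(N=j)}
=-\frac1{\bar p\bar q}\begin{cases}t\int_{\bar p}^1K_j(s)\,ds,&j\le k-1,\\[2pt](1-t)\int_0^{\bar p}K_j(s)\,ds,&j\ge k-1.\end{cases}$$
The second expression comes from the beta integral for binomial tails. Extend $F$ linearly between integers and by constants outside $[1,m]$. Put $G(y)=F(y+1)-F(y)$. The first expression gives
$$\bar p(m-j)G(j)-(j-\mu)F(j)=\mathbf 1_{j\ge k}-t\qquad(0\le j\le m).\tag{14}$$

The second expression shows that $F$ is negative, decreasing and concave on $[1,k]$, and increasing and concave on $[k,m]$. So $G$ has total variation $2(G(k)-G(k-1))$.

At $j=k$, (14) gives $\bar p(m-k)G(k)\le1$ and $|F(k)|\le1/a$. At $j=k-1$ it then gives $\bar p(m-k)|G(k-1)|\le2$. Since $m-k=m\bar q-a\ge m/32$, the total variation of $G$ is $O(1/m)$.

Put $\delta=m^{-3/2}$, and let $\Gamma$ be the variation of $G$ on $[T-6,T+6]$. By (F5), $T$ lies in any given interval of length 12 with probability $O(m^{-1/2})$. Hence $E\Gamma=O(\delta)$. Put $H(y)=G(y+1)-G(y)$. Using right derivatives, we have
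$$|F'(y)-G(T)|,\ |G'(y)|,\ |H(y)|,\ |H'(y)|\le\Gamma\qquad(|y-T|\le3).\tag{15}$$

**Step 4: an expansion.** We claim that
$$u-t=V\,EG(M)+O(V\delta).\tag{16}$$

Put $\bar G=EG(M)=EG(T)$, $\Psi=F+\bar pG$ and $T_i=T-w_iB_i$. By (14),
$$u-t=\bar G\operatorname{Var}N-E[(M-\mu)\Psi(M)].\tag{17}$$
Writing $M-\mu=W+(M-T)$ gives
$$E[(M-\mu)\Psi(M)]=\sum w_ip_iq_iE[\Psi(T_i+w_i)-\Psi(T_i)]+E[\omega(T)\Psi'(T)].\tag{18}$$

Let $d_i=EH(T_i)=O(\delta)$. By (15),
$$E[G(T_i+w_i)-G(T_i)]=d_i+O(\varepsilon_i\delta),$$
and hence $EG(T_i)=\bar G-p_id_i+O(\varepsilon_i\delta)$. Also by (15),
$$E[F(T_i+w_i)-F(T_i)]=EG(T_i)-\int_{w_i}^1EF'(T_i+s)\,ds=w_i\bar G-p_id_i+O(\varepsilon_i\delta).$$
With $\beta_i=p_iq_id_i$, the sum in (18) therefore equals
$$\bar G\sum w_i^2p_iq_i-\sum_{i\le n}(p_i-\bar p)\beta_i+O(V\delta).$$

For $i\ne j$, put $T_{ij}=T-w_iB_i-w_jB_j$. Then
$$d_i=EH(T_{ij})+p_jE[H(T_{ij}+1)-H(T_{ij})]+O(\varepsilon_j\delta).$$
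Exchanging $i$ and $j$ shows that $|\beta_i-\beta_j|=O(\delta)(|p_i-p_j|+\varepsilon_i+\varepsilon_j)$. The average of $p_1,\dots,p_n$ is within $1/n$ of $\bar p$. So, by (13) and $V\ge c_0$,
$$\sum_{i\le n}(p_i-\bar p)\beta_i=\frac1{2n}\sum_{i,j\le n}(p_i-p_j)(\beta_i-\beta_j)+O(\delta)=O(V\delta).$$

By (15), the last term of (18) is $E[\omega(T)G(T)]+O(\delta)$. Let $\partial_i$ denote the difference in bit $i$. For functions $A,A'$ of the bits, expanding in martingale differences gives
$$|\operatorname{Cov}(A,A')|\le\sum_i\sup|\partial_iA|\;E|\partial_iA'|.$$
As $\omega$ is 1-periodic and 1-Lipschitz, $|\partial_i\omega(T)|\le\varepsilon_i$. Also $E|\partial_iG(T)|=O(\delta)$. So the last term of (18) is $\bar G\,E\omega(T)+O(V\delta)$.

Altogether, (18) equals $\bar G\operatorname{Var}M+O(V\delta)$. With (17), this proves (16).

**Step 5: comparison with a sum of bits.** As $p'$ ranges over the vectors in $[0,1]^m$ with sum $\mu$, the variance of $S(p')$ takes every value in $[\frac14,\operatorname{Var}N]$. Choose $M'=S(p')$ with $\operatorname{Var}M'=\operatorname{Var}M$, ordered so that $p'_m<1$.

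Then $M'$ has the same form as $M$, with all weights equal to one. It has the same $\mu$, $k$, $G$ and $V$, and its first $n$ terms have variance at least $m/16-\frac14$. So (16) also holds for $M'$.

By (F5), the Kolmogorov distance between $M$ and $M'$ is $O(m^{-1/2})$. Since $G$ has variation $O(1/m)$, we get $EG(M)-EG(M')=O(\delta)$. Subtracting the two expansions gives $u=P(M'\ge k)+O(V\delta)$. By (4),
$$t-u=\tfrac12V\big(P(R=k-2)-P(R=k-1)\big)+O(V\delta),\tag{19}$$
where $R$ is a mixture of remainders with variances at least $m/20$.

Consider one such remainder $R^*$, and let $c$ denote positive absolute constants. By (F5) and $a\le3\sqrt m$, we have $P(k-2\le R^*\le k-2+\sqrt m)\ge c$. By (F2), it follows that $P(R^*=k-2)\ge c/\sqrt m$.

The ratio $P(R^*=j+1)/P(R^*=j)$ is at most one at $j=\lceil\mu\rceil$. By (F1), each further step multiplies it by at most $1-1/m$. At $j=k-2$ it is therefore at most $(1-1/m)^{a-3}\le1-ca/m$.

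Thus (19) gives $t-u\ge V\delta\,(ca-O(1))\ge0$ when $a_0$ is large. By (3), $u\le t\le h$. This proves Theorem 2. ∎

## 5. Unequal bounds

The notation of Section 4 is no longer in force.

**Proof of Theorem 3.** (a) Take $f=4B_1+\min(B_2+B_3+B_4,2)$, with $p_1=3/16$ and $p_2=p_3=p_4=1/2$. Then $Ef=17/8$ and $P(f=6)=3/32$. So $\mathcal U(D,31/8)\ge3/32$.

For $k\le3$, every point is within weighted distance $3<a$ of $C_k$, so $C_k$ is infeasible. For $C_4$, the constraint reads $4p_1+p_2+p_3+p_4\le25/8$. The arithmetic–geometric mean inequality gives
$$P(B\in C_4)\le\tfrac14(25/32)^4<3/32,$$
where the last step is $390625<393216$.

(b) Let $t=Ef+a$. By Lemma 5, we may assume that $f$ is a nondecreasing function of bits, with $P(f\ge t)$ unchanged and $E(t-f)_+\ge a$.

Let $J$ be the set of zero coordinates of a minimal point of $\{f\ge t\}$. Setting all coordinates outside $J$ to one moves any point into $\{f\ge t\}$. Hence $a\le\sum_{i\notin J}D_iq_i$, that is,
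$$\sum_{i\notin J}y_ip_i+\sum_{i\in J}y_i\le m.$$
Put $z_i=y_ie^{1-y_i}$. Applying $x\le e^{x-1}$ to each $y_ip_i$ gives
$$\prod_{i\notin J}p_i\le\Big(\prod_{i\le m}y_i^{-1}\Big)\prod_{i\in J}z_i.$$

The sets $J$ form an antichain, so the increasing listing of one is never a prefix of that of another. Draw i.i.d. letters, with letter $i$ having probability $z_i$ and a dummy letter taking the remaining mass. The events that the sequence begins with these listings are disjoint. Thus $\sum_J\prod_{i\in J}z_i\le1$.

A union bound now gives $P(f\ge t)\le\prod y_i^{-1}$. The sum $\sum D_iB_i$ with $p_i=1/y_i$ attains this value. For the last assertion, $y_i\ge2+2\log m$ implies $\sum z_i\le(2+2\log m)/(em)<1$. ∎

**Proof of Theorem 4.** (a) We adapt Bobkov's proof of Gaussian isoperimetry [15], in the martingale form found in [16].

Put $\tau=\sqrt{\eta\sigma}$ and $\delta=\eta/\tau=\tau/\sigma$. If $\delta\ge1/5$, take $h\equiv Ef$ and use $\operatorname{Var}f\le\sigma^2$. Assume now that $\delta<1/5$.

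Let $L$ be an independent variable with density $e^{-|y|}/2$ and distribution function $A$. Then $A'=\min(A,1-A)$, and the logarithms of $A$, $1-A$ and $A'$ are 1-Lipschitz. Let $K$ be the distribution function of $f+\tau L$.

Fix $s$. Let $M_j$ and $V_j$ be the conditional expectations of $A((s-f)/\tau)$ and $A'((s-f)/\tau)$ given $X_1,\dots,X_j$. Thus $M_0=K(s)$ and $V_0=\tau K'(s)$. Given $X_1,\dots,X_{j-1}$, the range of $M_j$ has length at most $e^\delta D_jV_{j-1}/\tau$. Its conditional variance $v_j$ is therefore at most $e^{2\delta}D_j^2V_{j-1}^2/(4\tau^2)$.

Let $I=\varphi\circ\Phi^{-1}$, so that $I''=-1/I$. We have $M_j\ge e^{-\delta}M_{j-1}$ and $1-M_j\ge e^{-\delta}(1-M_{j-1})$. By concavity, $I\ge e^{-\delta}I(M_{j-1})$ between $M_{j-1}$ and $M_j$. Writing $E_{j-1}$ for conditional expectation, Taylor's formula gives
$$E_{j-1}I(M_j)\ge I(M_{j-1})-\frac{e^\delta v_j}{2I(M_{j-1})}.$$
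Hence $(E_{j-1}I(M_j))^2\ge I(M_{j-1})^2-e^\delta v_j$. Put $c_j=e^{3\delta}\sum_{i\le j}D_i^2/(4\tau^2)$. By convexity of the Euclidean norm, $\sqrt{I(M_j)^2+c_jV_j^2}$ is a submartingale.

Now $I(M_m)=I(V_m)$, and the standard bound $I(v)\le v\sqrt{2\log(1/v)}$ holds. The function $v\sqrt{c_m+2\log(1/v)}$ is concave on $(0,1)$. Therefore
$$I(M_0)\le V_0\sqrt{c_m+2\log(1/V_0)}.$$

Put $\psi=K^{-1}\circ\Phi$, so that $\psi(Z)$ has the law of $f+\tau L$. At $s=\psi(z)$, we have $I(M_0)=\varphi(z)$ and $V_0=\tau\varphi(z)/\psi'(z)$. Using $\log(2\pi)+2\log y\le2y$, we obtain
$$\psi'(z)^2\le e^{3\delta}\sigma^2+\tau^2z^2+2\tau\psi'(z).$$
Since $e^{3\delta/2}\le1+2\delta$, this gives $\psi'(z)\le\sigma+\tau(4+|z|)$.

Define
$$h(z)=\min_{0\le y\le z}\big(\psi(y)+\sigma(z-y)\big)\quad(z\ge0),\qquad h(z)=\max_{z\le y\le0}\big(\psi(y)+\sigma(z-y)\big)\quad(z\le0).$$
This function is nondecreasing and $\sigma$-Lipschitz, and $|h(z)-\psi(z)|\le\tau(4|z|+z^2/2)$. Hence
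$$W_1(f,h(Z))\le\tau\big(1+4\sqrt{2/\pi}+\tfrac12\big)<5\tau.$$

(b) Normalize $\sigma=1$, and take centred, nearly extremal functions along a sequence with $\eta\to0$. By (a) and the Arzelà–Ascoli theorem, a subsequence converges in law to $h(Z)$, where $h$ is nondecreasing and 1-Lipschitz, and $Eh(Z)=0$.

Along this subsequence, the upper limit of the tail probabilities is at most $P(h(Z)\ge t)=\bar\Phi(y)$, where $y=\inf\{z:h(z)\ge t\}$. If $y$ is finite, then $t\le E(t-h(Z))_+\le E(y-Z)_+$, so $y\ge x$. This proves the upper bound.

For the lower bound, take $f=\min(\frac12\sum D_i\xi_i,\,x')$ with independent uniform signs $\xi_i$ and $x'>x$. Apply (F5), and then let $x'\downarrow x$.

(c) Fix the coordinates with $D_i>\epsilon$, and apply (a) to the others. Let $\sigma'$ be half the Euclidean norm of their bounds. The construction $f\mapsto h$ preserves order and commutes with adding constants. So $h$ retains the oscillation bounds in the fixed coordinates.

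Replace $Z$ by $\sum\widetilde D_i\xi_i/(2\sigma')$, summing over the new entries. This gives a function with oscillation bounds $\widetilde D$. By (a) and (F5), its law is within $W_1$ distance $O(\sqrt\epsilon)$ of the law of $f$.

Couple the two variables, centre them, and apply Markov's inequality to their difference. This gives the first inequality with $\lambda=O(\epsilon^{1/4})$. The new entries are also at most $\epsilon$, so the same argument applies with $D$ and $\widetilde D$ exchanged. ∎
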